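# Heavy states in higher-derivative supersymmetric field theories at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study heavy chiral superfields in four-dimensional $N=1$ theories whose kinetic term contains a higher-derivative operator, Lorentz-invariant or not. We prove that these theories are ultraviolet finite at every loop order, even when the higher derivatives act along a single spatial direction. We find the leading large logarithm at every order, with a remainder uniform in the masses. We also prove that, up to power corrections, changing the higher-derivative operator amounts to a constant rescaling of the superfields. In particular, Lorentz breaking is power suppressed to all orders.

## I. Introduction

Low-energy limits of string compactifications contain light chiral superfields coupled to heavy ones of mass $M$. The decoupling theorem [1] allows the heavy states to renormalize the light sector, and the resulting correction to the Kähler potential grows logarithmically with $M$ [2].

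Cvetič, Mariz and Petrov [3] showed that large corrections persist when higher derivatives, characterized by a scale $\Lambda$, make the heavy loop finite. They worked at one loop, with a non-propagating light field and several particular kinetic operators. Their calculation was extended to nonlocal operators, again at one loop, in [4].

Beyond one loop, the closest results concern Lorentz-invariant theories. Covariant higher derivatives are a classical regulator of the Wess–Zumino model [5], and the two-loop anomalous dimension is known for an arbitrary such regulator [6]. Without higher derivatives, the Kähler potential is known to three loops [7], and its leading divergences have been summed in [8].

For Lorentz-breaking operators, Jain and Ralston [9] found at one loop that the unsuppressed Lorentz violation of [10] cancels in the Wess–Zumino model. They conjectured that supersymmetry removes it in general, as the operator classification of [11] also suggests. The usual finiteness argument does not cover such operators, since they need not improve the propagator in every direction.

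Our key results hold at every loop order, for any number of superfields and a general class of kinetic operators, with the light fields propagating.

1. The supergraphs converge absolutely. The $L$-loop Kähler metric equals an explicit, operator-independent polynomial of degree $L$ in the large logarithms, up to a remainder with one logarithm fewer (Theorem 1).
2. Any two operators of the class give the same low-energy theory, up to a constant rescaling and power corrections (Theorem 2). This controls the subleading logarithms as well, and establishes the all-order suppression of Lorentz breaking in these models.

We write the Grassmann integral of a supergraph as a determinant and estimate its singular values. Direct integration of exponential superpropagators is used in [12]. The decomposition into momentum scales follows [13], and the interpolation between two theories is in the spirit of [14].

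Section II derives the general results. Section III applies them to the three cases of [3], and Section IV is a summary. Two estimates are proved in the Appendix.

## II. Quantum corrections at an arbitrary loop order

### A. Supergraphs

We consider the action

$$
S=\int d^8z\,\bar X_i\,T\,X^i+\Big(\int d^6z\,\big(\tfrac12 m_iX^iX^i+\tfrac1{3!}Y_{ijk}X^iX^jX^k\big)+h.c.\Big),\tag{1}
$$

with $0\le m_i\le\Lambda$ unless stated otherwise. Any mass matrix, including one induced by a constant background, can be put in this form by a unitary transformation. The light fields also carry $T$, since a loop of two unmodified light lines diverges.

In Euclidean momentum space let $u(k)=1/T(k)$ be a function of $k/\Lambda$, even in $k_4$ and in $\mathbf k$. We call $T$ *admissible* if $0<u\le1$, $u(0)=1$, and, for some $\delta>0$,

$$
|u(k)-u(k')|\le C\frac{|k-k'|}{\Lambda},\qquad
\frac1{R^4}\int_{|k|<R}d^4k\,u(k)\le C\Big(\frac\Lambda R\Big)^{\delta}.\tag{2}
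$$

Thus $u$ needs to decay only on average. Examples of admissible $T$ are $1+(k^2/\Lambda^2)^N$, $e^{k^2/\Lambda^2}$, $1+(\mathbf k^2/\Lambda^2)^N$ and $1+(n\cdot k/\Lambda)^{2N}$, with $n$ a spatial unit vector. Constants $C$ may depend on the graph, the couplings and the shape of $u$. Unless stated otherwise, they do not depend on $\Lambda$, masses or momenta.

In the chiral representation a vertex carries $\int d^2\theta$ or $\int d^2\bar\theta$, and the propagators are

$$
\langle X\bar X\rangle=\frac{uv}{k^2}\,e^{\theta\hat k\bar\theta},\qquad
\langle XX\rangle=-\frac{u\tilde v}{|k|}\,\delta^2(\theta-\theta'),\tag{3}
$$

$$
v=\frac{k^2}{k^2+m^2u^2},\qquad \tilde v=\frac{mu|k|}{k^2+m^2u^2}.
$$

Here $\hat k=k_4+i\mathbf k\cdot\boldsymbol\sigma$, and $\int d^2\theta\, d^2\bar\theta\,e^{\theta\hat k\bar\theta}=-k^2$. We call $\langle X\bar X\rangle$ lines *mixed*, and $\langle XX\rangle$, $\langle\bar X\bar X\rangle$ lines *unmixed*. The scalar factor of a line $e$ is written $h_e/|k_e|^{d_e}$, with $d_e=2$ for mixed and $d_e=1$ for unmixed lines. Since $u\ge1/2$ for small $|k|/\Lambda$,

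$$
v\le C\min\Big(1,\frac{k^2}{m^2}\Big),\quad 1-v\le\frac{m^2}{k^2},\quad
\tilde v\le C\min\Big(\frac m{|k|},\frac{|k|}m\Big).\tag{4}
$$

The one-particle irreducible (1PI) effective action contains $\int d^4\theta\,\bar X\,\Gamma(p)X$, with $\Gamma=T+\Sigma$. The matrix $\Gamma(0)$ is the effective Kähler metric. To extract $\Sigma$ we take the auxiliary components of the external superfields. This sets the Grassmann coordinates to zero at the chiral vertex $a_0$ and the antichiral vertex $b_0$ that carry the legs.

The unmixed lines join the vertices into *clusters*, each with a single Grassmann coordinate. A cluster containing a cycle gives zero. Let $Q$ be the matrix whose $2\times2$ block $Q_{ab}$ is the sum of $\hat k_e$ over the mixed lines running from the chiral cluster $a$ to the antichiral cluster $b$.

The remaining Grassmann integral is Gaussian. It vanishes unless there are equally many clusters, say $\nu$, of each chirality. A graph $G$ with $L$ loops and $I_0$ unmixed lines then gives

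$$
\Sigma_G(p)=(-1)^{\nu-1+I_0}c_G\int\prod_{l=1}^{L}\frac{d^4k_l}{(2\pi)^4}\,\det Q_0\prod_e\frac{h_e(k_e)}{|k_e|^{d_e}}.\tag{5}
$$

Here $c_G$ contains the couplings and the symmetry factor, and $Q_0$ is $Q$ without the row of $a_0$ and the column of $b_0$.

By momentum conservation, all row and column sums of $Q$ vanish once $\hat p$ is subtracted from the block $(a_0,b_0)$. Shifting the Grassmann coordinates by those of $a_0$ and $b_0$ then shows that $G$, inside a larger graph, acts as the kinetic vertex $\bar X\Sigma_GX$.

The blocks of $Q_0$ are quaternions, so $\det Q_0\ge0$ [15]. As a by-product, in the massless theory with nonnegative couplings all $L$-loop graphs have the same sign, $(-1)^{L-1}$.

### B. Power counting

An *insertion* is a 1PI subgraph that carries no external leg and is joined to the rest of $G$ by exactly two lines. Let $\mathcal S(G)$ consist of the insertions, together with $G$ itself if it has two legs.

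Members of $\mathcal S(G)$ are nested or disjoint. Indeed, if two insertions overlapped, irreducibility would force both legs of each to be lines of the other. Their union would then be disconnected from the external legs.

A line of $S\in\mathcal S(G)$ that lies in no smaller member is an *own line* of $S$. The own lines of each member supply at least one loop, so $s(G)=|\mathcal S(G)|\le L$. For a two-point graph, equality holds exactly when $G$ is built from nested one-loop bubbles.

We divide the integration domain into *cells* $2^{j_e-1}<|k_e|\le2^{j_e}$, with integer $j_e$. Let $G^j$ be the subgraph formed by the lines with $j_e\ge j$. We call the level $j$ *bad* if some connected component of $G^j$ is not in $\mathcal S(G)$, and write $\beta$ for the number of bad levels.

If $e$ is an own line of $S$ and $e'$ is any line of $S$, every level $j_{e'}<j\le j_e$ is bad. Hence

$$
j_e-j_{e'}\le\beta.\tag{6}
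$$

Below, $\Lambda_p$ is the largest of $\Lambda$ and the moduli of the external momenta.

**Lemma 1.** *Suppose that $|h_e|\le\chi_e\,\bar u(k_e)$ on a cell, where $\bar u\le1$ obeys the second condition in (2).*

*(a) The integral of the modulus of the integrand of (5) over the cell is at most*

$$
C\,2^{-\beta}\min(1,\Lambda_p2^{-j_{\max}})^\delta\prod_e\chi_e.\tag{7}
$$

*(b) Fix positive masses and external momenta, all below $2^{j_0}$, and allow $C$ to depend on them. Assign the scale $j_0$ to all $|k_e|\le2^{j_0}$, and count only levels $j>j_0$. Suppose that $|h_e|\le C\chi_e|k_e|^{d_e}$ at scale $j_0$, as holds for massive lines. Then (7) holds for every component of every 1PI supergraph with at least two legs.*

The proof is in the Appendix. In case (b) the number of cells with given $j_{\max}$ is polynomial in $j_{\max}-j_0$. For bounded $\chi_e$ the sum of (7) therefore converges, and it grows at most as a power of $\ln\Lambda$. In case (a) we need a sharper count.

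**Lemma 2.** *Let $e$ be an own line of a two-point graph $G$, let $0<\mu\le\Lambda_p$, and let $0<\eta\le1/4$. Then*

$$
\sum_{\rm cells}2^{-\beta/2}\min(1,\Lambda_p2^{-j_{\max}})^{\delta/2}\min(1,2^{j_e}/\mu)^\eta\le C\Big(1+\ln\frac{\Lambda_p}\mu\Big)^{s(G)}.\tag{8}
$$

*An additional factor $\min(2^{j_{e'}}/m,\,m/2^{j_{e'}})$, for any line $e'$ and any $m>0$, lowers the exponent $s(G)$ by one.*

*Proof.* By (6), the last factor in the sum is at most $2^{\beta/4}\min(1,2^{j_{\min}}/\mu)^\eta$. Fix $\beta$ and choose one reference own line in each member of $\mathcal S(G)$. Given the reference scales, (6) leaves at most $(2\beta+1)^I$ cells, where $I$ is the number of lines.

Share the two minima equally among the $s(G)$ reference scales. Each scale is then summed with a weight that equals one between $\mu$ and $\Lambda_p$ and decays geometrically outside. This gives one logarithm per scale, and the sum over $\beta$ converges. If the additional factor is present, take $e'$ as a reference line. Its sum is then $O(1)$. ∎

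### C. Large logarithms

Let $\tau=(16\pi^2)^{-1}\ln(\Lambda^2/\mu^2)$, and let $P(\mu)$ project onto the fields with $m_i<\mu$. Define $Z(\mu)$ by

$$
\frac{dZ_i{}^j}{d\tau}=\frac12Y_{ikl}\bar Y^{jmn}\,\mathcal G^k{}_m\,\mathcal G^l{}_n,\qquad
\mathcal G=(PZP)^{-1},\qquad Z(\Lambda)=1,\tag{9}
$$

with the inverse taken on the range of $P$. This is the familiar one-loop flow with step thresholds. Its term $Z^{(L)}$ of order $Y^{2L}$ is a homogeneous polynomial of degree $L$ in the logarithms of ratios of $\Lambda$, $\mu$ and the masses above $\mu$.

**Theorem 1.** *Let $T$ be admissible, $|p|\le\Lambda$, and $\mu_0=\max(|p|,m_{\min})>0$. Put $\ell=1+\ln(\Lambda/\mu_0)$. Every graph (5) converges absolutely, and for every $L\ge1$*

$$
\Sigma^{(L)}(p)=Z^{(L)}(\mu_0)+O(\ell^{L-1}),\tag{10}
$$

*uniformly in $p$ and the masses. If all masses are positive, every 1PI supergraph with at least two legs converges absolutely.*

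*Proof.* The last statement follows from Lemma 1(b).

For the two-point function, the two lines at $a_0$ are own lines of $G$. One of them has $|k_e|\ge|p|/2$, and by (4) both have $\chi_e\le C\min(1,2^{j_e}/m_{\min})$. Lemmas 1 and 2 therefore apply with $\mu=\mu_0$ and give $|\Sigma_G|\le C\ell^{s(G)}$. For $|p|\ge\Lambda$ the same argument gives $|\Sigma_G|\le C$.

By (4), an unmixed line supplies the additional factor of Lemma 2. All graphs are thus $O(\ell^{L-1})$, except nested bubbles made of mixed lines only. Omitting couplings, each member $S$ of such a graph satisfies

$$
\Sigma_S(k)=\int\frac{d^4q}{(2\pi)^4}\frac{f_1(q)f_2(k-q)}{q^2(k-q)^2}.\tag{11}
$$

Here $f_\alpha$ is the product of the factors $uv$ of the own lines on branch $\alpha$ and the factors $-\Sigma_{S'}$ of the maximal insertions on that branch. With $\vartheta$ the step function, define recursively

$$
\sigma_S(x)=\int_x^\Lambda\frac{dy}{8\pi^2y}\prod_{e\ \rm own}\vartheta(y-m_e)\prod_{S'}\big(-\sigma_{S'}(y)\big).\tag{12}
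$$

We show by induction that $\Sigma_S(k)=\sigma_S(|k|)+O(\ell_k^{L_S-1})$ for $|k|\le\Lambda$. Here $L_S$ is the loop number of $S$, and $\ell_k$ is $\ell$ evaluated at $p=k$. Put $x=\max(|k|,m_{\min})$. If $x\ge\Lambda/4$, both sides are $O(1)$. Otherwise we split (11) into three regions.

- The region $|q|>\Lambda/2$ gives $O(1)$, by (2).
- The region $|q|<2x$ gives $O(\ell_k^{L_S-1})$. If $x=|k|$, rescaling by $x$ leaves integrable singularities multiplied by logarithms. If $x=m_{\min}$, we use $v(q)/q^2\le C/x^2$.
- In between, we replace $(k-q)^{-2}$ by $q^{-2}$ and each $uv$ by $\vartheta(|q|-m_e)$. The errors are bounded by constant multiples of $|k|/|q|$, $|q|/\Lambda$ and $\min(|q|/m_e,m_e/|q|)$. Each has a bounded integral with respect to $d|q|/|q|$, so they contribute $O(\ell_k^{L_S-1})$. We then replace each $\Sigma_{S'}$ by $\sigma_{S'}(|q|)$. By induction and $|y\,\sigma'_{S'}(y)|\le C\ell_k^{L_{S'}-1}$, this error has one logarithm fewer than the integrand, and so also contributes $O(\ell_k^{L_S-1})$.

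What remains is (12), up to end intervals of bounded logarithmic length. This completes the induction.

Finally, restore the couplings and let $\sigma$ be the sum of (12) over all nested bubbles. The insertions on each branch sum to $P-P\sigma P+\dots=(P(1+\sigma)P)^{-1}$. Hence $1+\sigma$ solves (9). Since $\sigma$ is constant below $m_{\min}$, we obtain (10). ∎

The opposite limit is simpler. For $p\ne0$, the bound $h_e\le u$ holds for arbitrary masses and gives an integrable majorant. If a mass $M$ tends to infinity at fixed $\Lambda$, the factors of the heavy lines tend to zero pointwise. By dominated convergence, every graph (5) containing a heavy line vanishes in this limit.

### D. Dependence on the kinetic operator

Write $\Gamma[T]$ to display the kinetic operator, keeping the superpotential fixed.

**Theorem 2.** *Let $T$ and $T'$ be admissible. There is a Hermitian matrix $A=1+O(Y\bar Y)$, a formal series in the couplings independent of $\Lambda$, masses and momenta, with the following property. At order $Y^{2L}$, for some $\eta_L>0$,*

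$$
\Gamma[T](p)-\Gamma[AT'](p)=O\big((E/\Lambda)^{\eta_L}\,\ell^L\big),\qquad E=\max(|p|,m_{\max})\le\Lambda.\tag{13}
$$

*If all masses are positive, every 1PI function with at least two legs agrees in the two theories up to a negative power of $\Lambda$, at each order and at fixed masses and momenta.*

*Proof.* Put $u_s=(1-s)u+su'$ and $\bar u=\max(u,u')$. For $0\le s\le1$ we take the kinetic operator $U^{-1}$, where $U=B(s)u_s$. The constant matrix $B(s)=1+O(Y\bar Y)$ will be chosen below.

We expand in $B-1$ and absorb the resulting two-leg vertices into the lines. Multiplying the propagators (3) along a line gives $h_e$ as $u_s$ times a polynomial in the $v_i$ and $\tilde v_i$ without constant term. This polynomial is even in the $\tilde v_i$ for a mixed line and odd for an unmixed one. By (4), it is $O(\min(1,|k|/m_{\min})^{d_e})$, and it differs from its massless value by $O(\min(1,m_{\max}/|k|))$. The preceding bounds therefore hold uniformly in $s$.

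Let $R[\xi]$ be the first variation of a 1PI function under $\delta U=\xi(k)$. Apart from the tree term $-U^{-1}\xi U^{-1}$ in $\Gamma$, it is a sum of graphs with one marked line $e_*$. This line carries $\xi$ in place of the overall factor $u_s$. We call a function $\xi$ of $k/\Lambda$ *hard* if, for some $\eta>0$,

$$
|\xi(k)|\le C\,\bar u(k)\min(1,|k|/\Lambda)^{2\eta}.\tag{14}
$$

We may take $\eta\le1/4$. Let $K\xi(k)$ be the sum of the massless $\bar XX$ graphs in which $e_*$ is an own line of the whole graph. Write $\simeq$ for equality up to the errors allowed in the theorem. We claim that, for hard $\xi$,

$$
R[\xi]\simeq R[-U(K\xi)U].\tag{15}
$$

The tree term on the left is negligible by (14). In the other terms, let $H$ be the smallest member of $\mathcal S(G)$ containing $e_*$. For any line $e'$ of $H$, (6) gives

$$
\min(1,2^{j_{e_*}}/\Lambda)^\eta\,\min(1,m_{\max}2^{-j_{e'}})^\eta\le2^{\eta\beta}(m_{\max}/\Lambda)^\eta.\tag{16}
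$$

The factor $2^{\eta\beta}$ is absorbed by (7). There are three cases.

1. *No such $H$ exists.* Then $G$ has more than two legs, and all levels $j_0<j\le j_{e_*}$ are bad. Lemma 1(b) and (14) give a negative power of $\Lambda$.
2. *The legs of $H$ have equal chirality.* Then $H$ contains an unmixed line. Otherwise its numbers of chiral and antichiral vertices would satisfy $3(V_+-V_-)=\pm2$. This line supplies the second factor in (16), so the graph is negligible.
3. *$H$ is an $\bar XX$ graph.* Replace its lines by massless ones, one at a time. Each difference contains the second factor in (16). Half of the exponent in (14) is used in (16). The other half allows Lemma 2 with $\mu=\Lambda$; if the momentum entering $H$ exceeds $\Lambda$, we take $\mu$ equal to its modulus. Thus $\Sigma_H$ changes by $O((m_{\max}/\Lambda)^\eta)$, uniformly in that momentum. Inserting this change into the rest of $G$ costs only logarithms.

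In the third case, the massless subgraphs $H$ sum to the kinetic vertex $K\xi$. Its insertion is the variation $\delta U=-U(K\xi)U$, with $H=G$ giving the tree term. This proves (15).

We show in the Appendix that $K\xi$ is bounded and that, at each order and for some $\eta'>0$,

$$
|K\xi(k)-K\xi(0)|\le C(|k|/\Lambda)^{\eta'}.\tag{17}
$$

Since $u_s^2-u_s$ is hard, it follows that

$$
-U(K\xi)U=c_1u_s+\xi_1,\qquad c_1=-B\,K\xi(0)\,B.
$$

Here $\xi_1$ is hard and of higher order in the couplings than $\xi$. We apply (15) to $\xi_1$ and repeat. At each order the procedure stops after finitely many steps, and yields $R[\xi]\simeq R[c\,u_s]$. The constant matrix $c=O(Y\bar Y)$ is determined by massless graphs alone.

Now $dU/ds=\dot Bu_s+B(u'-u)$, and the last term is hard by (2). Let $c(s,B)$ be its associated constant. The equation $\dot B=-c(s,B)$, with $B(0)=1$, can be solved order by order. For this choice $R[dU/ds]\simeq0$, uniformly in $s$. Integrating over $s$ proves the theorem with $A=B(1)^{-1}$.

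Finally, exchanging chiralities in (5) is equivalent to the reflection $\mathbf k\to-\mathbf k$, which preserves $u_s$. Hence $c$ and $A$ are Hermitian. ∎

The rescaling $X\to A^{-1/2}X$ turns the second theory into (1) with the operator $T'$ and rescaled masses and couplings. We may choose $T'$ Lorentz-invariant. Then all logarithms for any admissible $T$, leading or not, are those of a covariantly regularized Wess–Zumino model. All Lorentz breaking lies in the power-suppressed remainder.

## III. Higher-derivative theories and heavy states

We now take the superpotential of [3],

$$
W=\tfrac12\big(M\Phi^2+\lambda\Phi\phi^2+f\phi\Phi^2\big)+\tfrac g{3!}\phi^3,\tag{18}
$$

where $\Phi$ is heavy, $\phi$ is light, and the couplings are real.

### A. Minimal case

The operator $T=(k^2/\Lambda^2)^N$ is not admissible, but Lemmas 1 and 2 still apply. Choose a background in which all masses $m_i=r_iM$ are positive. Put $\mu_*=(M\Lambda^{2N})^{1/(2N+1)}$ and $\kappa=|k|/\mu_*$. The line factors become

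$$
uv=\frac{\mu_*}M\,\frac{\kappa^{2N+2}}{\kappa^{4N+2}+r_i^2},\qquad
u\tilde v=\frac{\mu_*}M\,\frac{r_i\kappa}{\kappa^{4N+2}+r_i^2}.
$$

Both functions of $\kappa$ are $O(\min(\kappa,\kappa^{-2N}))$. The lemmas, with $\mu_*$ in place of $\Lambda$, show that every graph converges. An $L$-loop graph has $3L-1$ lines, so exactly

$$
\Sigma^{(L)}(0)=c_L\Big(\frac\Lambda M\Big)^{2N(3L-1)/(2N+1)}.\tag{19}
$$

The finite coefficient $c_L$ is of order $Y^{2L}$ and depends on the ratios $r_i$.

For $L=1$ this is the enhancement $(\Lambda/M)^{4N/(2N+1)}$ found in [3]. The expansion parameter, however, is the larger quantity $Y^2(\Lambda/M)^{6N/(2N+1)}$. When $\phi$ propagates, a one-loop term made dominant by $\Lambda\gg M$ is therefore outside the range controlled by this parameter.

### B. Nonminimal case

Let $T=1+k^2/\Lambda^2$, or any other admissible operator. Equation (9) holds for arbitrary $\lambda$, and we solve it for $\lambda=0$. Above $M$ it reads

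$$
\frac{dZ_\phi}{d\tau}=\frac{g^2}{2Z_\phi^2}+\frac{f^2}{2Z_\Phi^2},\qquad
\frac{dZ_\Phi}{d\tau}=\frac{f^2}{Z_\phi Z_\Phi}.
$$

Dividing the equations gives $d(Z_\phi^2/Z_\Phi)/dZ_\Phi=r$, where $r=g^2/f^2$. Hence

$$
Z_\phi^2=Z_\Phi\,[1+r(Z_\Phi-1)],\qquad
f^2\tau=\int_1^{Z_\Phi}dy\,y^{3/2}\sqrt{1+r(y-1)}.\tag{20}
$$

Below $M$ the heavy field drops out, and

$$
Z_\phi^3(\mu)=Z_\phi^3(M)+\frac{3g^2}{32\pi^2}\ln\frac{M^2}{\mu^2}.\tag{21}
$$

Together, (20) and (21) give the leading logarithms of the light Kähler metric at every order. In a light background with $|f\phi|,|g\phi|\ll M$ one sets $\mu=|g\phi|$.

For $g=0$ the threshold correction has a closed form:

$$
Z_\phi(M)=(1+5x)^{1/5}=1+x-2x^2+6x^3-\dots,\qquad x=\frac{f^2}{32\pi^2}\ln\frac{\Lambda^2}{M^2}.\tag{22}
$$

The term $x$ is the large logarithm of [3]. No coefficient in (22) vanishes. By Theorem 1, the $L$-loop correction at $|p|\sim M$ therefore grows exactly as $\ln^L(\Lambda^2/M^2)$. The sum of these leading terms grows only as the fifth root of the logarithm.

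### C. Lorentz-breaking case

Let $T=1+(n\cdot k)^2/\Lambda^2$. The propagators have poles only at $k_0^2=\mathbf k^2+m^2u^2$, with residues of the usual sign, so there are no ghosts. The function $u$ does not decay at all in the three directions orthogonal to $n$. Nevertheless (2) holds with $\delta=1$. Both theorems apply, and (20)–(22) are unchanged.

The one-loop heavy contribution can be reduced exactly to a single integral. Put $\kappa=n\cdot k$ and use $\int d^3k_\perp\,(k_\perp^2+a^2)^{-2}=\pi^2/a$. Then

$$
\Sigma^{(1)}_{\rm heavy}(0)=\frac{f^2}2\int\frac{d^4k}{(2\pi)^4}\frac{u^2}{(k^2+M^2u^2)^2}
=\frac{f^2}{32\pi^2}\int_{-\infty}^{\infty}\frac{u^2\,d\kappa}{\sqrt{\kappa^2+M^2u^2}}.\tag{23}
$$

For $M\ll\Lambda$ we split the integral at an intermediate scale. For $M\gg\Lambda$ we use dominated convergence and $\int u\,d\kappa=\pi\Lambda$. The results are

$$
\Sigma^{(1)}_{M\ll\Lambda}=\frac{f^2}{32\pi^2}\Big(\ln\frac{4\Lambda^2}{M^2}-1+o(1)\Big),\qquad
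\Sigma^{(1)}_{M\gg\Lambda}=\frac{f^2}{32\pi}\frac\Lambda M\,\big(1+o(1)\big).\tag{24}
$$

The second formula corrects the behaviour $(\Lambda/M)^{4/3}$ given in [3]. That result was obtained by replacing $(n\cdot k)^2$ with $k^2/4$, which is valid only for an integrand linear in $k_ak_b$.

For $T'=1+k^2/\Lambda^2$, the bracket in the first formula becomes $\ln(\Lambda^2/M^2)-2+o(1)$. The matrix of Theorem 2 relating the two theories is thus

$$
A_i{}^j=\delta_i^j+\frac{1+\ln4}{32\pi^2}\,Y_{ikl}\bar Y^{jkl}+O(Y^4).
$$

## IV. Summary

We have extended the one-loop analysis of [3] to all loop orders, with propagating light fields and an arbitrary admissible kinetic operator. The large corrections occur at every order, and their leading terms are independent of the operator. Up to power corrections, the choice of operator can be absorbed in the normalization of the superfields. Higher derivatives along one spatial direction already give a finite, ghost-free perturbation theory that is Lorentz-invariant at low energies.

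These statements hold order by order. We make no claim about convergence of the full series, and the exponents $\eta_L$ are not optimized. Gauge superfields and soft supersymmetry breaking are natural next steps, since both change the Grassmann integral behind (5).

## Appendix

**Proof of Lemma 1.** We begin with case (a). For a connected component $H$ of $G^j$, let $\nu_\pm$ be the numbers of chiral and antichiral clusters formed by the unmixed lines of $H$. Put

$$
r(H)=\max\big(\min(\nu_+,\nu_-)-1,\,0\big),\qquad r_j=\sum_{H\subset G^j}r(H).
$$

*The numerator.* Let $Q_H$ be the block matrix built from the mixed lines and clusters of $H$. If $H$ contains both $a_0$ and $b_0$, include the block $-\hat p$ in $Q_H$. If no component contains both, then $p$ flows through a cut of lines below level $j$, so $p=O(2^j)$.

In either case, momentum conservation makes all row and column sums of $Q_H$ of size $O(2^j)$. Adjusting one block row and one block column by $O(2^j)$ makes these sums vanish. The adjusted matrix has complex rank at most $2r(H)$.

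Merging clusters and deleting rows or columns cannot increase the rank. The mixed lines outside $G^j$ contribute $O(2^j)$. Therefore $Q_0$ lies within $C2^j$, in norm, of a matrix of rank at most $2r_j$. At most $2r_j$ of its singular values can then exceed $C2^j$. Multiplying the singular values gives

$$
|\det Q_0|\le C\,2^{2(\nu-1)j_{\min}}\prod_{j>j_{\min}}2^{2r_j}.\tag{25}
$$

*The volume.* Build a spanning tree of $G$ by adding lines in order of decreasing $j_e$ whenever they close no cycle. It spans every component of every $G^j$. We use the momenta of the remaining lines as integration variables. Their volume is at most

$$
C\,2^{4Lj_{\min}}\prod_{j>j_{\min}}\prod_{H\subset G^j}2^{4L(H)}.
$$

Every tree momentum is a signed sum of these variables and $p$. If $2^{j_{\max}}\gg\Lambda_p$, one of the variables must therefore be comparable to $2^{j_{\max}}$. Integrating its factor $\bar u$ gives the minimum in (7). All other factors $\bar u$ are bounded by one.

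*The degrees.* Including the denominators, each component $H$ at each level $j>j_{\min}$ contributes $2^{\omega(H)}$, where

$$
\omega(H)=4L(H)-\sum_{e\in H}d_e+2r(H).
$$

Let $H$ have $V$ vertices, $I$ lines of which $I_0$ are unmixed, and $\mathcal E$ remaining half-lines, including external legs. Then $L(H)=I-V+1$, $3V=2I+\mathcal E$ and $\nu_++\nu_-=V-I_0$. If $\nu_\pm\ge1$, these relations give

$$
\omega(H)=2-\mathcal E-|\nu_+-\nu_-|.\tag{26}
$$

Otherwise $H$ is a tree of unmixed lines, and $\omega(H)=-I\le-1$. For $G$ itself $\omega=0$, so the powers of $2^{j_{\min}}$ cancel.

Since $G$ is 1PI, every proper $H$ has $\mathcal E\ge2$, and $\mathcal E\ge3$ if it carries an external leg. A proper component with $\mathcal E=2$ has no bridge. A bridge would carry the same momentum as the two legs, and those lie below level $j$. Such a component is therefore an insertion.

Thus $\omega(H)\le0$ always, and $\omega(H)\le-1$ unless $H\in\mathcal S(G)$. Each bad level supplies a factor $1/2$, which proves (7).

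In case (b), expand the external superfields in components. Each Grassmann integral is then zero or a constant multiple of a minor of $Q$. A minor is bounded by the product of those singular values of $Q$ that exceed one. For $j>j_0$ all external momenta are $O(2^j)$, so the rank argument bounds every minor by $C\prod_{j>j_0}2^{2r_j}$. Lines at scale $j_0$ have bounded propagators and bounded volume. The rest of the proof is unchanged. ∎

**Proof of (17).** Set $\Lambda=1$ and consider one graph of $K\xi(p)$. For $|p|\le1$ it is bounded by Lemmas 1 and 2 with $\mu=1$, using (14). For $|p|\ge1$ we take $\mu=|p|$. It remains to treat small $p$.

Route $p$ along a path avoiding $e_*$, which is possible because the graph is 1PI. The momentum in $\xi$ is then independent of $p$. Let $2|p|\le\rho<1$, and let $D$ be the region in which all line momenta at $p=0$ have moduli between $\rho$ and $1/\rho$.

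Outside $D$, both at $p$ and at zero, some line has $|k_e|\le2\rho$ or $|k_e|\ge1/(2\rho)$. In the first case, (6) and half of the exponent in (14) give a factor $C(\rho2^\beta)^\eta$. In the second, half of the exponent $\delta$ in (7) gives $C\rho^{\delta/2}$. Lemma 2 bounds what remains. The complement of $D$ thus contributes $O(\rho^\eta+\rho^{\delta/2})$.

On $D$ the numerator is a polynomial, $u_s$ is Lipschitz, and the denominators are bounded below by a power of $\rho$. The volume of $D$ is $O(\rho^{-4L})$. The two integrals over $D$ therefore differ by at most $C|p|\rho^{-a}$, for some $a>0$ depending on the graph. Choosing $\rho=|p|^{1/(a+1)}$ proves (17). ∎
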